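\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\KL}{KL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{The critical threshold level on Kendall's tau:\\
a short proof by change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse Gaussian correlation matrix can be estimated by thresholding Kendall's
tau at level $\alpha(\frac{\log p}{n})^{1/2}$. Jurczak showed that, under the
squared Frobenius norm, this estimator attains the minimax rate over all
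admissible sparsity classes if $\alpha>2\sqrt2/3$, fails over some of them if
$\alpha<2\sqrt2/3$, and fails over all of them if $\alpha<2/3$. We give a short,
self-contained proof, including the minimax lower bound. It consists of one
Chernoff bound under independence and three applications of the Gibbs variational
inequality. No asymptotic expansion of the distribution of Kendall's tau is used,
and no exponential tail bound for correlated components. The assumption that $p$
grows at most polynomially in $n$ is not needed.
\end{abstract}

\section{Introduction}

Suppose that $X_1,\dots,X_n\in\R^p$ are independent copies of a Gaussian vector
whose correlation matrix $\rho$ has sparse rows, and that $p\ge n$. Write
$\hat\tau_{ij}$ for Kendall's tau sample correlation of the coordinates $i$ and
$j$. A level $t>0$ defines the estimator $\hat\rho^{(t)}$ with unit diagonal and
\begin{equation}\label{eq:est}
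\hat\rho^{(t)}_{ij}:=\sin\Big(\frac\pi2\hat\tau_{ij}\Big)\,
\ind\big(|\hat\tau_{ij}|>t\big),\qquad i\ne j.
\end{equation}
A lower level retains more of the true correlations, but also more noise. The main
theorem of Jurczak \cite[Theorem 4.1]{J} determines how far the level can be
lowered. For $t=\alpha(\frac{\log p}{n})^{1/2}$, rate optimality under the squared
Frobenius norm is lost as $\alpha$ falls below
\[
\alpha^\ast:=\frac{2\sqrt2}{3}.
\]
The purpose of this article is to give a simpler proof of that theorem.

The main obstacle is that the sharp Gaussian tail exponent of $\hat\tau_{ij}$
seems to be needed for all small correlations, whereas the law of $\hat\tau_{ij}$
is simple only under independence. We avoid it by transferring the risk from the
independent case, instead of the tail probabilities. A bivariate Gaussian sample
with a small correlation $r$ has Kullback--Leibler divergence at most $nr^2$ from
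an uncorrelated one. Apply the Gibbs inequality to a small multiple of $n$ times
the squared thresholded statistic. After division by $n$, the dependence costs
only $O(r^2)$ in the risk. This is the order of the error made anyway by
estimating $r$ by zero, so nothing is lost. The same inequality, with two other
test functions, gives both lower bounds that the theorem requires.

\subsection{Relation to earlier work}

The only earlier proof we know of is that of \cite{J}. There, Clark's expansion
\cite{Cl} for the number of permutations with a given number of inversions is
summed to obtain tail asymptotics under independence. These are extended to weak
correlation by a coupling, a $1$-factorization of the complete graph and
Bernstein's inequality. The risk is then decomposed over good and bad events, with
separate estimates for several ranges of the correlation. The minimax lower bound
rests on the two-directional method of Cai and Zhou \cite{CZ} and on a chi-squared
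computation for Gaussian mixtures. None of these steps occurs below. One could
replace the first two by quoting general deviation theorems for U-statistics, such
as those used in \cite{HCL} or proved in \cite{Mi}, but the difficulty would then
lie in the quoted theorem. We use no such result. For the sample covariance
matrix, threshold constants were studied by Cai and Liu \cite{CL}.

Our tools are classical, and only their use for this theorem is claimed as new.
Lemma~\ref{lem:gibbs} is the easy half of the Gibbs, or Donsker--Varadhan,
variational formula. Comparing expectations by means of it is the idea of the
transportation lemma \cite[Chapter 4]{BLM}, and Zhang \cite{Z} derives both upper
and lower risk bounds from it. The decomposition of the number of inversions into
independent uniform variables is in Feller \cite[Section X.6]{F}. Its generating
function is also recalled in \cite{J}. The form of Proposition~\ref{pro:oracle} is
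modelled on the oracle inequality of Donoho and Johnstone \cite{DJ} for a normal
mean. Proposition~\ref{pro:lower} applies the standard change of measure from the
theory of Bahadur efficiency \cite{Ba,N} to the Farlie--Gumbel--Morgenstern
family. Our minimax lower bound is a Fano argument without a packing set, in the
spirit of \cite{Z,DW,GMS}. Rigollet and Tsybakov \cite{RT} used Fano-type
arguments for sparse covariance matrices, and perturbations of the identity by an
off-diagonal block appear in \cite{CZ,J}.

\subsection{Structure of the article}

Section~\ref{sec:pre} fixes the model and collects elementary facts. The risk
bounds are stated in Section~\ref{sec:min} and the main theorem in
Section~\ref{sec:cri}. Section~\ref{sec:ken} contains the core of the argument,
which concerns a single pair of coordinates. Section~\ref{sec:dis} discusses two
by-products and may be skipped. The remaining proofs are in Section~\ref{sec:pro}.

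\section{Preliminaries and model specification}\label{sec:pre}

\subsection{Notation}

Throughout, $n,p\ge2$, limits are taken as $n\to\infty$, and
\[
\lambda:=\Big(\frac{\log p}{n}\Big)^{1/2}.
\]
Constants $C,C_b,C_\alpha$ depend only on their subscripts and may change from
line to line. For a correlation matrix $\rho$, let $\P_\rho$ be the law of $n$
independent $\mathcal N(0,\rho)$ vectors. In dimension two we write $\P_r$, where
$r\in[-1,1]$ is the correlation, and denote the sample by
$(Y_1,Z_1),\dots,(Y_n,Z_n)$. Thus $\P_0$ corresponds to independent components.

\subsection{Sparsity condition and assumptions}

The observations are i.i.d.\ $\mathcal N_p(\mu,\Sigma)$ with positive variances
and correlation matrix $\rho$. Let $0\le q<1$ and $c=c_{n,p}>0$, where $c$ is an
integer if $q=0$. The class $\G=\G_{\mathrm w,q}(c)$ consists of the correlation
matrices such that, in each row, the $j$-th largest off-diagonal modulus $x_j$
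satisfies $x_j^q\le c/j$ for all $j$ (with $0^0:=0$). In particular,
\begin{equation}\label{eq:count}
\#\{j\ne i:|\rho_{ij}|>u\}\le cu^{-q}\qquad\text{for }\rho\in\G,\ u>0 .
\end{equation}
Put $s:=c\lambda^{-q}$, so that the target rate is
$s\lambda^2=c_{n,p}(\frac{\log p}{n})^{1-q/2}$. A class, with $q$ fixed and $p,c$
depending on $n$, is called \emph{admissible} if there are constants $m,M>0$ such
that
\begin{equation}\label{eq:adm}
p\ge n,\qquad m\le s\le\frac{M}{\lambda\log p}.
\end{equation}
The two bounds on $s$ are assumptions $(A_4)$ and $(A_3)$ of \cite{J}. The
condition $p\ge n$ replaces the stronger assumptions $(A_5)$ and $(A_6)$ made
there, namely $n^{\eta_l}<p<n^{\eta_u}$ with $\eta_l>1$. Since
$\lambda\log p\ge p^{-1/2}(\log p)^{3/2}$, admissibility implies
\begin{equation}\label{eq:cons}
s\lambda\to0,\qquad\lambda\to0,\qquad s=o(\sqrt p).
\end{equation}

\subsection{Kendall's tau}

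For an i.i.d.\ bivariate sample let
\[
\hat\tau:=\binom n2^{-1}\sum_{k<l}\sign(Y_l-Y_k)\sign(Z_l-Z_k).
\]
Each summand is bounded by $1$ in modulus and shares an index with $2n-3$
summands, itself included. Hence, for every distribution of the pairs,
\begin{equation}\label{eq:var}
\Var\hat\tau\le(2n-3)\Big/\binom n2\le\frac4n .
\end{equation}
Under $\P_r$, the differences $Y_2-Y_1$ and $Z_2-Z_1$ are distributed as the
projections of an isotropic planar Gaussian vector on two directions at angle
$\arccos r$. Their signs therefore differ with probability $\frac1\pi\arccos r$,
which gives the classical identity
\begin{equation}\label{eq:sin}
r=\sin\Big(\frac\pi2\E_r\hat\tau\Big).
\end{equation}
As $\hat\tau$ ignores location and scale, $\hat\tau_{ij}$ has the law of
$\hat\tau$ under $\P_r$ with $r=\rho_{ij}$.

\subsection{Change of measure}

For probability measures $Q\ll P$ let $\KL(Q,P):=\E_Q\log(dQ/dP)$.

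\begin{lemma}[Gibbs inequality]\label{lem:gibbs}
Every bounded measurable $f$ satisfies
\[
\E_Qf\le\KL(Q,P)+\log\E_Pe^f .
\]
\end{lemma}
\begin{proof}
With $L=dQ/dP$, Jensen's inequality gives
$\E_Q(f-\log L)\le\log\E_Q(e^f/L)\le\log\E_Pe^f$.
\end{proof}

If the absolute row sums of the symmetric matrix $\rho-\Id$ are at most $\frac12$,
then its eigenvalues $\nu_j$ lie in $[-\frac12,\frac12]$. So $\rho$ is positive
definite, and the usual formula for the divergence of Gaussian laws gives
\begin{equation}\label{eq:kl}
\KL(\P_\rho,\P_{\Id})=\frac n2\sum_j\big(\nu_j-\log(1+\nu_j)\big)
\le\frac n2\sum_j\nu_j^2=\frac n2\|\rho-\Id\|_F^2 .
\end{equation}
In particular, $\KL(\P_r,\P_0)\le nr^2$ for $|r|\le\frac12$.

\section{Minimax rate and risk of the threshold estimator}\label{sec:min}

The maximal risk of an estimator $\tilde\rho$ and the minimax risk are
\[
R(\tilde\rho):=\sup\frac1p\E\|\tilde\rho-\rho\|_F^2,\qquad
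R^\ast:=\inf_{\tilde\rho}R(\tilde\rho),
\]
where the supremum runs over all Gaussian laws with $\rho\in\G$. We call
$\tilde\rho$ \emph{rate optimal} if $R(\tilde\rho)=O(R^\ast)$.

\begin{theorem}[Minimax lower bound]\label{the:minimax}
For every admissible class there is $\kappa>0$, depending only on $q$ and $m$,
such that $R^\ast\ge\kappa s\lambda^2$ for all large $n$.
\end{theorem}

The next theorem bounds the risk of \eqref{eq:est} from both sides. It does not
require admissibility.

\begin{theorem}[Risk at a given level]\label{the:risk}
If $0<b<\frac98$ and $nt^2\ge\frac12$, then
\[
(p-1)\,t^2\,\P_0(|\hat\tau|>t)\ \le\ R(\hat\rho^{(t)})\ \le\
C_b\Big(c\,t^{2-q}+\frac pn\,e^{-bnt^2}\Big).
\]
\end{theorem}

\section{Critical threshold levels}\label{sec:cri}

For $\alpha>0$ put $\hat\rho^\ast_\alpha:=\hat\rho^{(\alpha\lambda)}$. The
following is \cite[Theorem 4.1]{J}, under the weaker assumptions \eqref{eq:adm}.

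\begin{theorem}\label{the:main}
Let $\alpha^\ast=2\sqrt2/3$.
\begin{itemize}
\item[(i)] If $\alpha>\alpha^\ast$, then $\hat\rho_\alpha^\ast$ is rate optimal
over every admissible class, and for all $n,p\ge2$
\begin{equation}\label{eq:main}
R(\hat\rho^\ast_\alpha)\le C_\alpha\Big(1+\frac1{m\log p}\Big)\,
c_{n,p}\Big(\frac{\log p}{n}\Big)^{1-q/2}.
\end{equation}
\item[(ii)] If $\alpha<\alpha^\ast$, then
$R(\hat\rho^\ast_\alpha)/R^\ast\to\infty$ over every admissible class with
bounded $s$.
\item[(iii)] If $\alpha<\frac23$, then $R(\hat\rho^\ast_\alpha)/R^\ast\to\infty$
over every admissible class.
\end{itemize}
In particular, for $\alpha\ne\alpha^\ast$, the estimator $\hat\rho^\ast_\alpha$ is
rate optimal over all admissible classes if and only if $\alpha>\alpha^\ast$.
\end{theorem}

Classes as in (ii) exist: in any admissible class, keep $p,q,m,M$ and lower the
radius to $m\lambda^q$ if $q>0$, or to $\lceil m\rceil$ if $q=0$. The factor
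$1+1/(m\log p)$ in \eqref{eq:main} is bounded and tends to $1$. The dependence on
the fixed constant $m$ is not displayed in \cite{J}. For fixed $n,p$ it cannot be
removed, because the risk at $\rho=\Id$ does not depend on $c$.

A second estimator considered in \cite{J} thresholds after the sine transform.
Let $\hat\rho_\alpha$ have unit diagonal and off-diagonal entries
$\sin(\frac\pi2\hat\tau_{ij})\ind(|\sin(\frac\pi2\hat\tau_{ij})|>\alpha\lambda)$.
The same proof gives \cite[Theorem 4.2]{J}.

\begin{theorem}\label{the:main2}
Theorem~\ref{the:main} holds for $\hat\rho_\alpha$, with $\sqrt2\pi/3$ and $\pi/3$
in place of $2\sqrt2/3$ and $2/3$.
\end{theorem}

\section{On Kendall's tau sample correlation for one pair of
coordinates}\label{sec:ken}

\subsection{Tails under independence}

We first show that the tail exponent of $\hat\tau$ under $\P_0$ is
$\frac98=(\alpha^\ast)^{-2}$.

\begin{lemma}\label{lem:null}
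For all $x\ge0$ we have $\P_0(|\hat\tau|>x)\le Ce^{-9nx^2/8}$. Consequently,
$\E_0e^{bn\hat\tau^2}\le C_b$ for $0<b<\frac98$.
\end{lemma}
\begin{proof}
Sorting the sample by its $Z$-values leaves the $Y$-values i.i.d. So
$\binom n2\hat\tau$ has the law of $V_1+\dots+V_n$, where
$V_l:=\sum_{k<l}\sign(Y_l-Y_k)$ takes the $l$ values $1-l,3-l,\dots,l-1$. Since
$V_l$ records the rank of $Y_l$ among $Y_1,\dots,Y_l$, the $n!$ equally likely
orderings of the $Y$-values correspond bijectively to the $n!$ possible vectors
$(V_1,\dots,V_n)$. Thus the $V_l$ are independent and uniform. For $u>0$,
\[
\E_0e^{\pm uV_l}=\frac{\sinh(lu)}{l\sinh u}\le\frac{\sinh(lu)}{lu}
\le e^{l^2u^2/6},
\]
where the last step compares power series using $(2j+1)!\ge6^jj!$. Chernoff's
bound now yields
\[
\P_0(|\hat\tau|>x)
\le2\exp\Big(-\frac{3\binom n2^2x^2}{2\sum_{l\le n}l^2}\Big)
=2\exp\Big(-\frac98\cdot\frac{2n(n-1)^2}{(n+1)(2n+1)}\,x^2\Big)
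\le2e^{-9(n-4)x^2/8}.
\]
Only $x\le1$ matters, so the first claim holds with $C=2e^{9/2}$. The second
follows from
$\E_0e^{bn\hat\tau^2}=1+\int_0^\infty be^{bw}\,\P_0(n\hat\tau^2>w)\,dw$.
\end{proof}

\begin{proposition}\label{pro:lower}
If $t\to0$ and $nt^2\to\infty$, then
$\P_0(|\hat\tau|>t)\ge\exp\big(-(\frac98+o(1))nt^2\big)$.
\end{proposition}
\begin{proof}
Let $A:=\{|\hat\tau|>t\}$, and let $P$ be the law of $n$ independent uniform
points $(Y_k,Z_k)$ in $[-1,1]^2$. Since $\hat\tau$ depends only on ranks,
$\P_0(A)=P(A)$. Fix $\beta>1$ and put $\theta:=\frac92\beta t$, which is less than
$1$ for large $n$. Define $Q$ by $dQ/dP=\prod_k(1+\theta Y_kZ_k)$.

Under $P$, the products of $\sign(Y_2-Y_1)$ with $1$, $Y_1$, $Y_2$, $Y_1Y_2$ have
means $0$, $-\frac13$, $\frac13$, $0$, and likewise for $Z$. Expanding
$(1+\theta Y_1Z_1)(1+\theta Y_2Z_2)$, we get $\E_Q\hat\tau=\frac29\theta=\beta t$.
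By \eqref{eq:var} and Chebyshev's inequality, $Q(A)\to1$. In particular $P(A)>0$
for large $n$. Moreover, $(1+x)\log(1+x)=x+\frac12x^2+O(|x|^3)$ gives
\[
\KL(Q,P)=n\Big(\frac{\theta^2}{18}+O(\theta^3)\Big)
=\Big(\frac98\beta^2+o(1)\Big)nt^2 .
\]
Apply Lemma~\ref{lem:gibbs} to $f=\ind_A\log(1/P(A))$, for which $\E_Pe^f\le2$:
\[
Q(A)\log\frac1{P(A)}\le\Big(\frac98\beta^2+o(1)\Big)nt^2+\log2 .
\]
As $\beta>1$ was arbitrary, the claim follows.
\end{proof}

\subsection{The risk under arbitrary correlation}

The next proposition is the central step. It replaces both the tail analysis under
weak correlation and the decomposition of the risk in \cite{J}. Put
$T:=\hat\tau\,\ind(|\hat\tau|>t)$.

\begin{proposition}\label{pro:oracle}
For $0<b<\frac98$, $t>0$ and $r\in[-1,1]$,
\[
\ell(r):=\E_r\Big(\sin\Big(\frac\pi2T\Big)-r\Big)^2
\le C_b\Big(\min\Big\{r^2,\,t^2+\frac1n\Big\}+\frac1ne^{-bnt^2}\Big).
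\]
\end{proposition}
\begin{proof}
Since $|T-\hat\tau|\le t$, relations \eqref{eq:sin} and \eqref{eq:var} give
\begin{equation}\label{eq:first}
\ell(r)\le\frac{\pi^2}4\E_r(T-\E_r\hat\tau)^2
\le\frac{\pi^2}2\Big(t^2+\frac4n\Big).
\end{equation}
It remains to show that
\begin{equation}\label{eq:second}
\ell(r)\le C_b\Big(r^2+\frac1ne^{-bnt^2}\Big).
\end{equation}
This is trivial for $|r|>\frac12$, because $\ell(r)\le4$. Let $|r|\le\frac12$ and
$a:=\frac12(\frac98-b)$. By considering $|\hat\tau|\le t$ and $|\hat\tau|>t$
separately, we see that
\[
e^{anT^2}\le1+e^{-bnt^2}e^{(a+b)n\hat\tau^2}.
\]
Since $a+b<\frac98$, Lemma~\ref{lem:null} gives
$\log\E_0e^{anT^2}\le C_be^{-bnt^2}$. Hence, by Lemma~\ref{lem:gibbs} and
\eqref{eq:kl},
\[
an\,\E_rT^2\le\KL(\P_r,\P_0)+\log\E_0e^{anT^2}\le nr^2+C_be^{-bnt^2}.
\]
Now \eqref{eq:second} follows from $\ell(r)\le\frac{\pi^2}2\E_rT^2+2r^2$.
\end{proof}

\section{Summary and discussion}\label{sec:dis}

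The critical constant is decided by the independent case alone. At level
$\alpha\lambda$, a row of the identity matrix produces $p^{1-9\alpha^2/8+o(1)}$
false entries on average, and each costs about $\lambda^2$. This must be compared
with the minimax rate $s\lambda^2$, and Proposition~\ref{pro:oracle} shows that
correlations do not change the outcome. We have not reproved the results of
\cite{J} on elliptical laws, on the spectral norm or on exact tail asymptotics.
Theorem~\ref{the:main} does not need them. We close with two by-products, neither
of which is used in Section~\ref{sec:pro}.

\medskip\noindent
\emph{The critical constant of a single class.} If an admissible class has
$s=p^{\xi+o(1)}$, then its own critical constant is $\alpha^\ast\sqrt{1-\xi}$.
Above this value, apply Theorems~\ref{the:minimax} and~\ref{the:risk} with
$b<\frac98$ such that $b\alpha^2>1-\xi$. Below it, apply \eqref{eq:ratio}.

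\medskip\noindent
\emph{The value $\alpha=\alpha^\ast$.} This case is left open in \cite{J}. The
estimator $\hat\rho^\ast_{\alpha^\ast}$ is in fact rate optimal over every
admissible class. Let $t=\alpha^\ast\lambda$. By \eqref{eq:first},
\eqref{eq:rowsum} and $s\ge m$, it suffices to show $\ell(r)\le C(r^2+t^2/p)$. For
$nr^2\ge p^{-1/2}$ this follows from \eqref{eq:second} with $b=\frac9{16}$. For
$nr^2<p^{-1/2}$, let $L_r:=d\P_r/d\P_0$ and $\bar L:=\frac12(L_r+L_{-r})$. The
Gaussian integral $\E_0L_rL_{r'}=(1-rr')^{-n}$ gives
\[
\E_0(\bar L-1)^2=\frac{(1-r^2)^{-n}+(1+r^2)^{-n}}2-1
\le\sum_{j\ge1}(nr^2)^{2j}\le2(nr^2)^2 .
\]
Integrating the tail bound of Lemma~\ref{lem:null} gives $\E_0T^2\le Ct^2/p$ and
$\E_0T^4\le Ct^4/p$. As $T^2$ has the same law under $\P_r$ and $\P_{-r}$, the
Cauchy--Schwarz inequality yields
\[
\E_rT^2=\E_0T^2+\E_0T^2(\bar L-1)
\le C\Big(\frac{t^2}p+\frac{nt^2}{\sqrt p}\,r^2\Big).
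\]
Since $nt^2\le\log p\le\sqrt p$, the required bound on $\ell(r)$ follows.

\section{Proofs of Sections \ref{sec:min} and \ref{sec:cri}}\label{sec:pro}

\begin{proof}[Proof of Theorem \ref{the:minimax}]
Let $\delta:=\frac12$ if $q=0$, and $\delta:=\frac12(\frac m{m+1})^{1/q}$
otherwise. Put
\[
\varepsilon:=\delta\lambda,\qquad k:=\lceil s\rceil,\qquad
d:=\Big\lfloor\frac p{2k}\Big\rfloor,\qquad N:=k^2d .
\]
Then $k\varepsilon^q\le c$, because $k=c$ if $q=0$, and $k\le\frac{m+1}ms$ in
general. By \eqref{eq:cons}, for large $n$ we have $k\varepsilon\le\frac12$,
$d\ge\sqrt p$ and $N\ge sp/4$.

Let $\mathcal B$ be the set of $kd\times kd$ matrices made of $k\times k$ blocks,
each of which is a $d\times d$ permutation matrix. Then
$|\mathcal B|=(d!)^{k^2}\ge(d/e)^N$. For $B\in\mathcal B$ define the $p\times p$
matrix
\[
\rho_B:=\Id+\varepsilon\begin{pmatrix}0&B&0\\B^T&0&0\\0&0&0\end{pmatrix}.
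\]
Each row has at most $k$ nonzero off-diagonal entries, all equal to $\varepsilon$.
Therefore $\rho_B\in\G$, and by \eqref{eq:kl}
\[
\KL(\P_{\rho_B},\P_{\Id})\le nN\varepsilon^2\le\frac N4\log p\le\frac N2\log d .
\]

Let $\tilde\rho$ be any estimator. We may assume that its entries lie in $[-1,1]$,
since truncation does not increase the loss. Let $\varepsilon W$ be its submatrix
in the position of $\varepsilon B$, and put $\gamma:=2\log d$. For any $w\in\R^d$,
at most one standard basis vector $e_j$ satisfies $\|w-e_j\|_2^2<\frac12$, so
\[
\sum_{j=1}^de^{-\gamma\|w-e_j\|_2^2}\le1+de^{-\gamma/2}=2 .
\]
The blocks of $B$ have $N$ rows in total, and each of these rows is one of
$e_1,\dots,e_d$. Summing over all $d^N$ choices of such rows gives
$\sum_{B\in\mathcal B}e^{-\gamma\|W-B\|_F^2}\le2^N$ for every value of $W$. Hence
some $B\in\mathcal B$ satisfies $\E_{\Id}e^{-\gamma\|W-B\|_F^2}\le(2e/d)^N$. For
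this $B$, Lemma~\ref{lem:gibbs} with $f=-\gamma\|W-B\|_F^2$ yields
\[
\gamma\,\E_{\rho_B}\|W-B\|_F^2\ge N\log\frac d{2e}-\frac N2\log d
=\Big(\frac14-o(1)\Big)\gamma N .
\]
Thus $R(\tilde\rho)\ge\varepsilon^2N/(5p)\ge\delta^2s\lambda^2/20$ for large $n$,
uniformly in $\tilde\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:risk}]
For the lower bound, evaluate the risk at $\Id\in\G$ and use
$|\sin(\frac\pi2x)|\ge|x|$ on $[-1,1]$. For the upper bound, let $\rho\in\G$. By
\eqref{eq:count}, each row satisfies
\begin{equation}\label{eq:rowsum}
\sum_{j\ne i}\min\{\rho_{ij}^2,t^2\}
=\int_0^t2u\,\#\{j\ne i:|\rho_{ij}|>u\}\,du\le2c\,t^{2-q}.
\end{equation}
Now sum Proposition~\ref{pro:oracle} over the entries, using
$t^2+\frac1n\le3t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Let $t=\alpha\lambda$. If $\alpha>\alpha^\ast$, then $b:=\alpha^{-2}<\frac98$,
$e^{-bnt^2}\le1/p$ and $nt^2\ge\frac89\log2>\frac12$. So Theorem~\ref{the:risk}
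gives
\[
R(\hat\rho^{(t)})\le C_\alpha\Big(s\lambda^2+\frac1n\Big).
\]
Since $\frac1n\le s\lambda^2/(m\log p)$, this proves \eqref{eq:main}. Together
with Theorem~\ref{the:minimax} it proves (i).

The case $\alpha=1$ of (i) shows that $R^\ast=O(s\lambda^2)$. Now let $\alpha>0$
be arbitrary. We have $t\to0$ by \eqref{eq:cons}, and
$nt^2\sim\alpha^2\log p\to\infty$. The lower bound in Theorem~\ref{the:risk} and
Proposition~\ref{pro:lower} therefore give
\begin{equation}\label{eq:ratio}
\frac{R(\hat\rho^{(t)})}{R^\ast}\ge\frac{p^{\,1-9\alpha^2/8-o(1)}}{s}.
\end{equation}
If $\alpha<\alpha^\ast$, then $1-9\alpha^2/8>0$, which proves (ii). If
$\alpha<\frac23$, then $1-9\alpha^2/8>\frac12$, and (iii) follows from
$s=o(\sqrt p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main2}]
We have $\hat\rho_\alpha=\hat\rho^{(t)}$, where
$t=\frac2\pi\arcsin(\alpha\lambda)$ if $\alpha\lambda<1$, and $t=\alpha\lambda$
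otherwise. With $\alpha':=\frac2\pi\alpha$, this level satisfies
$\alpha'\lambda\le t\le\frac\pi2\alpha'\lambda$ and $t/\lambda\to\alpha'$. These
properties are all that the preceding proof requires, with $\alpha'$ in place of
$\alpha$.
\end{proof}

\end{document}
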